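# Wall crossing and the stable chamber structure of family Seiberg–Witten invariants

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

The Seiberg–Witten invariants [W] of a closed four-manifold $M$ are independent of the metric and the perturbation when $b^+>1$. When $b^+=1$ there are two chambers, and the jump between them is known [LL1]. Li and Liu [LL2] developed the theory for a fibre bundle $\mathcal X\to B$ with fibre $M$. The chambers then become the homotopy classes of sections of an $S^{b^+-1}$-bundle over $B$. In the critical case $\dim B=b^+-1$ they obtained an explicit wall crossing formula. For larger bases they expressed the jump as an integral containing the primary obstruction $Obs$ between the two chambers. They studied this integral for the Fulton–MacPherson families, but did not evaluate it.

Baraglia and Konno [BK] later proved wall crossing formulas in cohomology and $K$-theory over bases of any dimension, assuming that $\mathcal X$ has a section if $b_1>0$. They used the Bauer–Furuta invariant [BF], [Sz]. For a single four-manifold, Okonek and Teleman [OT] proved a jump formula in stable cohomotopy, and they remarked that much of their construction extends to families. Outside the critical case the class $Obs$ is far from classifying the chambers, and none of these results says which chambers the moduli spaces can tell apart.

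This paper answers that question for all Spin$^c$ structures of large index. We regard the moduli space in a chamber $h$ as a twisted framed bordism class $SW(\mathcal L,h)$, from which the invariants of [LL2] and [BK] are obtained by integration. Two chambers have a difference $\Delta(h_0,h_1)$ in a stable cohomotopy group of $B$. For every family, with no hypothesis on sections, orientations or $b_1$, we prove (Theorem 4.1)
$$SW(\mathcal L,h_0)-SW(\mathcal L,h_1)=\rho_{\mathcal L}\big(\Delta(h_0,h_1)\big),$$
where $\rho_{\mathcal L}$ is a homomorphism defined by the linear Dirac equation.

Our main result is the converse (Theorem 4.3). *If the index $d$ of the Dirac operator exceeds a bound depending only on $\dim B$, then $\rho_{\mathcal L}$ is injective. Two chambers then have the same invariant if and only if they are stably homotopic.* So all the higher stable obstructions contribute to wall crossing, and no unstable one does. The proof compares $\rho_{\mathcal L}$ with the map that appears in the Segal conjecture.

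The bound has to grow with the base. When $b_1=0$, the chamber given by the first $p$-torsion element of the stable stems is distinguished from the constant chamber exactly when $d\geq p$ (Theorem 4.4). The invariants of [LL2] and [BK] never distinguish these two chambers. Our general bound is not effective, and we do not determine its optimal value.

We then return to the Fulton–MacPherson families and evaluate their wall crossing numbers, for all $b_1$, all numbers $n$ of points and all multiplicities $m_i\in\mathbf Z$ (Theorem 4.8). This corrects Theorem 4.16 of [LL2], whose factorization fails when $b_1>0$. The calculation uses the blow-up operator of Vainsencher [V] and Kleiman–Piene [KP]. Finally, on a projective surface the corresponding space of curves has no extra components precisely when $m_i\geq\sum_{j>i}(m_j-1)$ for all $i$, and in that range the wall crossing number is an actual count of singular curves (Theorem 4.9). For earlier counts of this kind see [V] and [KP] for nodes, and [Ke] for two singular points in the plane.

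The paper is arranged as follows. In §2 we define the invariants. In §3 we study the stable chamber structure and prove the homotopy-theoretic results that we need. In §4 we prove the wall crossing formula and its converse, and treat the examples.

## §2. Family Seiberg–Witten invariants in framed bordism

We first write the equations so that the reducible solutions form a boundary, by the real blow-up of Kronheimer and Mrowka [KM]. We then take the framed degree of a Fredholm map, as in Elworthy and Tromba [ET].

### §2.1. The equations

Throughout, $M$ is a closed connected oriented four-manifold with $b^+\geq1$, $B$ is a closed connected manifold, and $\mathcal X\to B$ is a smooth bundle with oriented fibre $M$. Let $\mathcal L$ be a Spin$^c$ structure on $T(\mathcal X/B)$, with spinor bundles $\mathcal S^\pm$ and $c=c_1(\mathcal S^+)$. The complex index of the Dirac operator on a fibre is
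$$d=\big(c^2[M]-\sigma(M)\big)/8 .$$
Fix a fibrewise metric and a smooth family $A^0$ of connections on $\det\mathcal S^+$. Write $\mathcal H^1$ and $\mathcal H^+$ for the bundles over $B$ of harmonic one-forms and harmonic self-dual two-forms.

Configurations are of class $L^2_4$ and two-forms of class $L^2_3$. As usual, charts come from local trivializations of $\mathcal X$. All perturbations will be smooth, so solutions are smooth up to gauge, and the finite dimensional manifolds below do not depend on the charts.

Let $\mathcal B$ be the space of gauge classes of triples $(b,A,\varphi)$, where $\varphi\in\Gamma(\mathcal S_b^+)$ has $L^2$ norm one. Writing a spinor as $\sqrt s\,\varphi$ identifies the irreducible configurations modulo gauge with $\mathcal B\times(0,\infty)$. The harmonic part of $A-A^0$ defines a fibration $\mathcal B\to\mathcal T$, with fibre homotopy equivalent to $\mathbf{CP}^\infty$. Here $\mathcal T\to B$ is a bundle of tori, with a zero section and with vertical tangent bundle $\mathcal H^1$.

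Since the gauge action is free, the Dirac operators $D_A$ form a Fredholm family over $\mathcal B$. Let $\mathbb D$ be its index bundle. We always regard an index bundle as the virtual bundle of a specific family of operators, not merely as a $K$-theory class. Put
$$\tau=TB+\mathbf R-\mathcal H^+,\qquad \zeta=\mathcal H^1+\mathbb D-\mathbf C,\qquad \xi=\tau+\zeta .$$

Let $\mathcal U\to B$ be the bundle of real self-dual two-forms. The *wall* $\mathcal W\subset\mathcal U$ consists of the forms $-iF_A^+$. It is an affine subbundle with normal bundle $\mathcal H^+$. Let $\mathcal Z\subset\mathcal B$ be the set where $D_A\varphi=0$, and define
$$\Phi:\mathcal Z\times[0,\infty)\to\mathcal U,\qquad \Phi(b,A,\varphi,s)=-i\big(F_A^+-s\,q(\varphi)\big),$$
where $q$ is the usual quadratic term. For $s>0$, the equation $\Phi=\mu$ is the Seiberg–Witten equation with perturbation $\mu$. At $s=0$ we get a map $\Phi_0:\mathcal Z\to\mathcal W$.

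**Lemma 2.1.** *The space $\mathcal Z$ is a Hilbert manifold which submerses onto $B$. The maps $\Phi$ and $\Phi_0$ are proper and Fredholm. Their differentials have index bundles $\zeta+\mathbf R-\mathcal H^+$ and $\zeta$ respectively.*

*Proof.* Suppose $\psi$ is orthogonal to the image of the fibrewise derivative $(a,\dot\varphi)\mapsto D_A\dot\varphi+\frac12a\cdot\varphi$. Then $\psi$ is harmonic and vanishes wherever $\varphi\ne0$, so $\psi=0$ by unique continuation. This gives the first assertion.

If $\Phi(b_j,A_j,\varphi_j,s_j)$ converges, the standard compactness theorem gives a subsequence along which $(b_j,A_j,\sqrt{s_j}\varphi_j)$ converges up to gauge. The $\varphi_j$ are then unit harmonic spinors for convergent connections, so they subconverge by the elliptic estimate. Thus $\Phi$ and $\Phi_0$ are proper.

The fibrewise derivative of the equations, together with the slice conditions $d^*a=0$ and $\langle\dot\varphi,\varphi\rangle=0\in\mathbf C$, differs by a compact operator from
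$$(d^*+d^+)\oplus D_A\oplus(0:\mathbf R\to\mathbf C).$$
Here $d^*$ takes values in the functions of mean zero, and $\mathbf R$ is the $s$ direction. Scaling the compact terms to zero identifies the index bundle of $d\Phi$. For $\Phi_0$ we omit $\mathbf R$ from the source and $\mathcal H^+$ from the target. ∎

### §2.2. The invariants

Let $\eta$ be a virtual bundle on a space $Y$. We write $\mathrm{Fr}(Y;\eta)$ for the bordism group of closed manifolds $Z$ of dimension $\operatorname{rank}\eta$, equipped with a map $f:Z\to Y$ and a stable isomorphism $TZ\cong f^*\eta$. We call this isomorphism the framing. By the Pontryagin–Thom construction, $\mathrm{Fr}(Y;\eta)$ is $\pi_0$ of the Thom spectrum $Y^{-\eta}$.

For a section $\mu$ of $\mathcal U$, let $h_\mu$ be the harmonic part of $-iF_A^+-\mu$. It does not depend on $A$, and it vanishes exactly where $\mu$ meets $\mathcal W$. A *chamber* is a homotopy class of nowhere zero sections of $\mathcal H^+$. By the Sard–Smale theorem, a generic $\mu$ with $h_\mu$ in a given chamber is transverse to $\Phi$. By Lemma 2.1, the moduli space $\mathcal M_\mu=\Phi^{-1}(\mu(B))$ is then a closed manifold with a framing $T\mathcal M_\mu\cong\xi$.

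**Definition 2.2.** The invariant in the chamber $h$ is $SW(\mathcal L,h)=[\mathcal M_\mu]\in\mathrm{Fr}(\mathcal B;\xi)$.

A generic path inside a chamber gives a framed bordism, so this is well defined. In the same way a path of metrics identifies the groups and the invariants belonging to its two ends. Since the metrics form a convex set, nothing is lost by fixing one, and our chambers are those of [LL2].

If $B$, $\mathcal H^1$ and $\mathcal H^+$ are oriented, then so is $\xi$. Evaluating a class $\Theta\in H^*(\mathcal B)$ on $SW(\mathcal L,h)$ then gives the invariant of [LL2] associated with $\Theta$.

## §3. The stable chamber structure

In the first subsection we define the stable difference of two chambers. In the second we show that a nonzero difference survives multiplication by a projective space of large dimension.

### §3.1. The difference of two chambers

Join two nowhere zero sections $h_0,h_1$ of $\mathcal H^+$ by a generic path $h_t$. Its zero set $W\subset[0,1]\times B$ is a closed manifold with a framing $TW\cong\tau$. Any two paths are homotopic, so the following definition makes sense.

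**Definition 3.1.** The *stable difference* is $\Delta(h_0,h_1)=[W]\in\mathrm{Fr}(B;\tau)$. The chambers are *stably homotopic* if it vanishes.

Clearly $\Delta(h_0,h_1)+\Delta(h_1,h_2)=\Delta(h_0,h_2)$. The homology class of $W$ is Poincaré dual to $Obs$.

To justify the terminology, take $h_0,h_1$ of unit length and use the straight path. Then $W=\{h_1=-h_0\}$. This is the Pontryagin manifold of $h_1$, viewed as a section of the sphere bundle of $\mathcal H^+$ with base points $h_0$. Hence $\Delta=0$ exactly when $h_1$ becomes homotopic to $h_0$ after fibrewise stabilization. The map $S^m\to\Omega^\infty\Sigma^\infty S^m$ is $(2m-1)$-connected, so stably homotopic chambers are equal if $\dim B\le2b^+-4$.

For the product family over $S^m$ with $b^+\geq2$, the chambers form the group $\pi_m(S^{b^+-1})$. The difference from the constant chamber is, up to sign, the stabilization map to $\pi^s_{m-b^++1}$.

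### §3.2. Stunted projective spaces

Let $\mathbb S$ be the sphere spectrum. For $N\geq1$ put
$$X_N=(\mathbf{CP}^\infty)^{\mathbf C-N\mathcal O(1)}=\Sigma^2\mathbf{CP}_{-N}^\infty .$$
Its cohomology has a basis $x^i$, $i\geq-N$, with $x^i$ in degree $2i+2$. The Euler sequence frames $\mathbf{CP}^{N-1}$ by $N\mathcal O(1)-\mathbf C$, and so defines a map
$$j_N:\mathbb S\to X_N,\qquad j_N^*(x^{-1})=1 .$$
Cutting by a section of $\mathcal O(1)$ gives maps $X_{N+1}\to X_N$ which carry $j_{N+1}$ to $j_N$. We fix a lift of $(j_N)$ to the homotopy limit of this tower.

For a prime $p$, put $L_N^{(p)}=(B\mathbf Z/p)^{\mathbf R-N\mathcal O(1)}$. Passing to the circle bundle of $\mathcal O(p)$ gives a map of towers $X_N\to L^{(p)}_N$, the transfer. We use two known cases of the Segal conjecture. Here $\mathbf Z_p$ denotes the $p$-adic integers.

**(A)** (Lin and Gunawardena; see [Lin], [AGM].) The homotopy limit of the $L_N^{(p)}$ is the $p$-completed sphere.

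**(B)** (Ravenel [Ra].) After $p$-completion, the homotopy limit of the $X_N$ is the wedge of the sphere and a product of copies of $\Sigma\mathbf{CP}^\infty_+$. We need only the consequence that $\lim_N(\pi_iX_N\otimes\mathbf Z_p)$ is $0$ for $i<0$ and $\mathbf Z_p$ for $i=0$.

These statements concern the limit. We need a statement at one finite stage which is uniform in $B$. Write $E[a,b]$ for the Postnikov section of a spectrum $E$ with homotopy in degrees $a,\dots,b$.

**Lemma 3.2.** *Let $G_N$ be a tower of spectra and $E$ a spectrum, all with finitely generated homotopy groups that vanish outside a fixed finite range. Suppose that $\lim_N(\pi_iG_N\otimes\mathbf Z_p)=0$ for all $i$ and $p$, and that $\pi_iG_N$ is finite whenever $\pi_iE$ is infinite. Then every map $G_N\to E$ becomes null on $G_{N'}$ for large $N'$.*

*Proof.* We must show that $\operatorname{colim}_N[G_N,E]=0$. Direct limits are exact, so by the Postnikov filtration we may assume that $G_N$ has a single homotopy group $A_N$, in a fixed degree. Then $[G_N,E]$ is finitely generated and rationally zero. Let $m$ be its order.

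For a prime $p$, the images of $A_{N'}\otimes\mathbf Z_p$ in $A_N\otimes\mathbf Z_p$ are decreasing compact subgroups. Their intersection is the image of the limit, which is zero. So they eventually lie in the open subgroup $mF$, where $F$ is a free complement to the torsion. Applying this to each $p$ dividing $m$, we see that for large $N'$ the homomorphism $A_{N'}\to A_N$ is $m$ times another homomorphism. It therefore annihilates $[G_N,E]$. ∎

**Proposition 3.3.** *For each $r\geq1$ there is an integer $N=N(r)$ with the following property. For every family with $\dim B\le r$, the map*
$$\mathrm{Fr}(B;\tau)\to\mathrm{Fr}\big(B\times\mathbf{CP}^\infty;\ \tau+N\mathcal O(1)-\mathbf C\big),\qquad [W]\mapsto[W\times\mathbf{CP}^{N-1}],$$
*is injective.*

*Proof.* We may assume $b^+-1\le r$, since otherwise the source is zero. By Atiyah duality the map is $(j_N)_*:[Z,\mathbb S]\to[Z,X_N]$, where $Z=B^{\mathbf R-\mathcal H^+}$. The cells of $Z$ have dimensions between $-r$ and $r$.

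Let $F_N$ be the fibre of $j_N$. An element of the kernel lifts to $F_N$, and hence to $F_N[-r,\infty]$. Also $[Z,\mathbb S]$ injects into $[Z,\mathbb S[0,r]]$. So it suffices to prove that
$$F_N[-r,\infty]\to\mathbb S[0,r]\quad\text{is null for large }N.\tag{3.1}$$
This statement no longer mentions $B$.

The transfer takes $j_N$ to the class of the lens space $S^{2N-1}/(\mathbf Z/p)$, which is nonzero in mod $p$ homology. So the resulting element of $\pi_0\operatorname{holim}L^{(p)}_N=\mathbf Z_p$ is a unit. The groups $\pi_iL_N^{(p)}$ are finite for $i\geq0$, and only primes $p\le r+1$ occur in the first $r$ stable stems. By (A), therefore,
$$\pi_i\mathbb S\cong\lim_N\prod_{p\le r+1}\pi_iL_N^{(p)}\qquad(1\le i\le r).$$
Thus the fibres $G_N$ of $\mathbb S[1,r]\to\prod_{p\le r+1}L_N^{(p)}[1,r]$ have finite homotopy groups with zero limit. By Lemma 3.2, the map $G_N\to\mathbb S[1,r]$ is null for large $N$. For such $N$, any map to $\mathbb S[1,r]$ which becomes null in $X_N[1,r]$ is itself null.

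Since $j_N$ is injective on $\pi_0$, the spectrum $F_N[0,\infty]$ is the fibre of $\mathbb S[1,\infty]\to X_N[1,\infty]$. By the previous paragraph its map to $\mathbb S[1,r]$ is null, and hence so is its map to $\mathbb S[0,r]$. It follows that the map in (3.1) factors through $F_N[-r,-1]$.

Now $\pi_iF_N=\pi_{i+1}X_N$ for $i\le-2$. The class $x^{-1}$ gives splittings $\pi_0X_N=\mathbf Zj_N\oplus\pi_{-1}F_N$ which are compatible with the tower. By (B), $\lim_N(\pi_iF_N\otimes\mathbf Z_p)=0$ for all $i<0$. Lemma 3.2, applied to the tower $F_N[-r,-1]$ and to $E=\mathbb S[0,r]$, now gives (3.1). ∎

For an element $\alpha$ of a stable stem, the least $N$ with $j_N\alpha\ne0$ is the number which enters the complex Mahowald invariant of Botvinnik and Quigley [BQ]. (Mahowald invariants enter gauge theory in a different way in [HLSX].) We need one case. We include a proof, without claiming novelty for this calculation.

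**Lemma 3.4.** *Let $\alpha$ generate the $p$-primary part $\mathbf Z/p$ of $\pi^s_{2p-3}$. Then $j_N\alpha\neq0$ if and only if $N\geq p$.*

*Proof.* The element $\alpha$ is detected by $P^1$, which means $Sq^2$ if $p=2$. In $H^*(X_N;\mathbf Z/p)$ we have $P^1x^{-1}=-x^{p-2}$.

Let $N<p$. In the $p$-local Atiyah–Hirzebruch spectral sequence for $\pi_{2p-3}X_N$, only odd stems of degree at most $4p-7$ occur. The only nonzero term is therefore $H_0(X_N;\pi^s_{2p-3})$. It is killed by the differential dual to $P^1$, so $j_N\alpha=0$.

Let $N\geq p$ and suppose that $j_N\alpha=0$. Then $j_N$ extends to a map $g:S^0\cup_\alpha e^{2p-2}\to X_N$. By naturality of $P^1$, the class $g^*x^{p-2}$ is $m$ times a generator, with $p\nmid m$. Consider
$$f=\Big(\frac d{dx}\Big)^{p-1}\frac1{e^x-1}.$$
This is an integer polynomial of degree $p$ in $(e^x-1)^{-1}$, so it is the Chern character of a class in $K^0(X_N)$. It has no $x^{-1}$ term, so the pull-back of that class by $g$ comes from the top cell. Hence $m$ times the coefficient of $x^{p-2}$ in $f$ is an integer. This coefficient is $B_{2p-2}/\big((2p-2)(p-2)!\big)$, where $B_{2p-2}$ is the Bernoulli number. By von Staudt's theorem its denominator is divisible by $p$, a contradiction. ∎

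## §4. The wall crossing formula

In the first subsection we prove the general formula, and in the second its converse. The third gives its numerical form. The last two concern the Fulton–MacPherson families.

### §4.1. The general formula and the Kuranishi model

Let $f:W\to B$ represent an element of $\mathrm{Fr}(B;\tau)$. Choose a lift $\nu:W\to\mathcal W$ of $f$ which is transverse to $\Phi_0$, and put
$$P(W)=W\times_{\mathcal W}\mathcal Z=\{(w,A,\varphi):F_A^+=i\nu_w,\ D_A\varphi=0\}/\text{gauge}.$$
The first equation defines a copy $\mathcal T_W$ of the torus bundle $f^*\mathcal T$. The fibre of $P(W)$ over a point of $\mathcal T_W$ is the projective space of $\ker D_A$.

By Lemma 2.1, $P(W)$ is a closed manifold framed by $TW+\zeta\cong\xi$. The lifts $\nu$ form an affine space, and the construction applies equally to bordisms. We obtain a homomorphism
$$\rho_{\mathcal L}:\mathrm{Fr}(B;\tau)\to\mathrm{Fr}(\mathcal B;\xi),\qquad[W]\mapsto[P(W)].$$

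**Theorem 4.1.** *For every family, every Spin$^c$ structure on it and every pair of chambers,*
$$SW(\mathcal L,h_0)-SW(\mathcal L,h_1)=\rho_{\mathcal L}\big(\Delta(h_0,h_1)\big).$$
*In particular, stably homotopic chambers have the same invariant.*

*Proof.* Join generic perturbations $\mu_0,\mu_1$ in the two chambers by a path $\mu_t$. By Sard–Smale we may assume that the map $[0,1]\times B\to\mathcal U$ is transverse to $\Phi$, to $\Phi|_{s=0}$ and to $\mathcal W$. Let $W$ be the preimage of $\mathcal W$. It is the zero set of $h_{\mu_t}$, so it represents $\Delta(h_0,h_1)$. The restriction $\nu:W\to\mathcal W$ is transverse to $\Phi_0$.

The solutions $(t,b,A,\varphi,s)$ of $\Phi-\mu_t=0$ form a compact manifold, framed by $\mathbf R\partial_t+\xi$. Its boundary has three disjoint parts: $\mathcal M_{\mu_1}$ at $t=1$, $\mathcal M_{\mu_0}$ at $t=0$, and $P(W)$ at $s=0$. The first two occur with the signs $+$ and $-$.

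At $s=0$, the $\mathcal H^+$ component of $\Phi-\mu_t$ is $h_{\mu_t}$, which depends only on $(t,b)$. So the linearized equation on this face is block triangular. Its diagonal blocks are the operators used to frame $W$ and to frame $P(W)$ relative to $W$. All framings are obtained by scaling compact terms to zero, and the order of the scalings is immaterial because the compact operators form a convex set.

It remains to compare the trivial summands. The summand $\mathbf R$ of $\xi$ is spanned by $\partial_s$ for the moduli spaces and by $\partial_t$ for $P(W)$. The outward normal at $s=0$ is $-\partial_s$. Since $(-\partial_s,\partial_t)$ is a rotation of $(\partial_t,\partial_s)$, the third part occurs with the sign $+$. Hence $[\mathcal M_{\mu_1}]-[\mathcal M_{\mu_0}]+[P(W)]=0$. ∎

Without a section of $\mathcal X$, the spaces of spinors need only form projective bundles over $\mathcal T$. This is why the proof avoids a finite dimensional reduction. For calculations we use such a reduction only where it exists.

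Suppose that the Dirac operators over a compact manifold $Y$ act between genuine Hilbert bundles. Choose a finite rank subbundle $V'$ of the target which spans all the cokernels, and put $V=D^{-1}V'$. Then $V-V'$ is the index bundle, and
$$\{\text{lines of harmonic spinors over }Y\}=\{\text{zeros of the section }D\text{ of }V'(1)\to\mathbf P(V)\}.\tag{4.1}$$
This is the Kuranishi model of [LL1], [LL2]. The framing of the left side is the one given on the right by the Euler sequence $T\mathbf P(V)=TY+V(1)-\mathbf C$. Replacing $D$ by another transverse section changes the zero set by a framed bordism.

### §4.2. Which chambers are distinguished

Let $D_0$ be the index bundle over $B$ of the operators $D_{A^0}$.

**Lemma 4.2.** *Suppose that $D_0$ is stably isomorphic to $\mathbf C^N\oplus Q$, where $N\geq1$ and $Q$ is a vector bundle of rank $d-N$. Then there is a homomorphism*
$$R:\mathrm{Fr}(\mathcal B;\xi)\to\mathrm{Fr}\big(B\times\mathbf{CP}^\infty;\ \tau+N\mathcal O(1)-\mathbf C\big)$$
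*such that $R\rho_{\mathcal L}[W]=[W\times\mathbf{CP}^{N-1}]$.*

*Proof.* Let $\mathcal B_0\subset\mathcal B$ be the preimage of the zero section of $\mathcal T$. Its normal bundle is $\mathcal H^1$. A point of $\mathcal B_0$ has a representative $(A^0+a,\varphi)$ with $a$ coexact, which is unique up to constant gauge transformations. So $\mathcal B_0$ carries a line bundle $\mathcal O(1)$, dual to the line spanned by $\varphi$. Scaling $a$ to zero identifies $\mathbb D|_{\mathcal B_0}$ with $D_0(1)\cong N\mathcal O(1)+Q(1)$.

To define $R$, intersect a framed manifold transversally with $\mathcal B_0$, then take the zero set of a generic section of $Q(1)$, and finally map to $B\times\mathbf{CP}^\infty$ by classifying $\mathcal O(1)$. The first two steps remove $\mathcal H^1$ and $Q(1)$ from $\xi$.

Now apply this to $P(W)$. Near the zero section of $\mathcal T_W$ each gauge class has a preferred connection $A^0+a$, with $d^*a=0$ and small harmonic part. So the model (4.1) is available there. After a compactly supported perturbation of the section $D$, we may assume that its restriction over the zero section $W$ is transverse. The intersection with $\mathcal B_0$ is then the zero set of a section of $V'(1)$ on $\mathbf P(V)\to W$.

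After enlarging $V'$, the given stable isomorphism is realized by an isomorphism $V\cong V'\oplus\mathbf C^N\oplus Q$. We are free to use the two projections as the sections of $V'(1)$ and $Q(1)$. Their common zero set is $W\times\mathbf{CP}^{N-1}$, with its Euler framing. ∎

We can now prove the main theorem.

**Theorem 4.3.** *For each $r$ there is an integer $d_0(r)$ with the following property. Let $\mathcal X\to B$ be any family of four-manifolds with $\dim B\le r$, and let $\mathcal L$ be any Spin$^c$ structure on it with $d\geq d_0(r)$. Then $\rho_{\mathcal L}$ is injective, and*
$$SW(\mathcal L,h_0)=SW(\mathcal L,h_1)\iff h_0\text{ and }h_1\text{ are stably homotopic}.$$
*If moreover $\dim B\le2b^+-4$, then distinct chambers have distinct invariants.*

*Proof.* We may assume $r\geq1$. Take $N=N(r)$ from Proposition 3.3 and put $d_0(r)=N+\lceil r/2\rceil$. The virtual bundle $D_0-\mathbf C^N$ has complex rank at least $\frac12\dim B$, so it is represented by a vector bundle $Q$. By Lemma 4.2 and Proposition 3.3, $R\rho_{\mathcal L}$ is injective. The remaining assertions follow from Theorem 4.1 and §3.1. ∎

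Suppose that some class in $H^2(\mathcal X;\mathbf Z)$ has positive square on the fibre, as it does for every product family. Twisting $\mathcal L$ by its multiples makes $d$ arbitrarily large. For such a family, the invariants of all Spin$^c$ structures together determine exactly the stable class of the chamber.

The next result shows that $d_0$ cannot be chosen independently of $r$.

**Theorem 4.4.** *Let $b_1(M)=0$, let $p$ be a prime, and consider the product family over $S^m$, where $m=b^++2p-4$. Let $h:S^m\to S^{b^+-1}$ stabilize to the element $\alpha$ of Lemma 3.4. Then the invariants of $h$ and of the constant chamber, for a Spin$^c$ structure pulled back from $M$, differ if and only if $d\geq p$.*

*Proof.* With product data, $\mathcal B\simeq B\times\mathbf{CP}^\infty$ and $\zeta=d\,\mathcal O(1)-\mathbf C$. Taking $\nu$ constant gives $P(W)=W\times P(\mathrm{pt})$. If $d\le0$, then $P(\mathrm{pt})$ has negative dimension and is empty. If $d\geq1$, then (4.1) shows that $\rho_{\mathcal L}=(j_d)_*$. Now apply Theorem 4.1 and Lemma 3.4. ∎

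Such a chamber exists whenever $b^+\geq4$, and also when $b^+=3$ and $p=2$. Taking $b^+=4$ gives $d_0(2p)\geq p$. In these examples $W$ is an odd dimensional framed manifold which maps null-homotopically to $B$. It therefore bounds a stably complex manifold over $B$, and so the cohomological and $K$-theoretic invariants of [LL2] and [BK] do not jump.

**Example 4.5.** For $K3\times S^3$ the chambers are numbered by the Hopf invariant in $\pi_3(S^2)=\mathbf Z$. If $c=2C$, then $d=C^2/2+2$. Two chambers have different invariants exactly when their Hopf invariants have different parity and $C^2\geq0$. By contrast, over $S^2$ the invariant already jumps when $C^2=-2$.

### §4.3. The wall crossing numbers

Assume now that $B$, $\mathcal H^1$ and $\mathcal H^+$ are oriented, and use rational coefficients. Write $WCN(\Theta)$ for the jump of the invariant associated with $\Theta\in H^*(\mathcal B)$. The signs $\pm$ below depend only on orientation conventions.

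Let $u$ be the first Chern class of the universal line bundle on $\mathcal X\times_B\mathcal B$. Call $H\in H^2(\mathcal B)$ a *hyperplane class* if it restricts to $c_1(\mathcal O(1))$ on the fibres of $\mathcal B\to\mathcal T$. A section of $\mathcal X$ gives one, by restricting $u$. One also exists if any of $d$, $\chi(M)$, $\sigma(M)$ is nonzero: take a multiple of $c_1(\mathbb D)$, or of the fibre integral of $u$ times the vertical Euler or Pontryagin class.

Fix a hyperplane class. By Leray–Hirsch, every $\Theta$ is a sum of classes $\theta H^k$ with $\theta\in H^*(\mathcal T)$, and $\Omega=u-H$ descends to $\mathcal X\times_B\mathcal T$. Define classes $ch_j,s_j\in H^{2j}(\mathcal T)$ by
$$\sum_j ch_j=\int_{\mathcal X/B}\hat A(\mathcal X/B)\,e^{c/2+\Omega},\qquad\sum_js_j=\exp\Big(\sum_{j\geq1}(-1)^j(j-1)!\,ch_j\Big).$$
When $H$ comes from a section, the following is the formula of [BK]. In the critical case it is that of [LL2, §4.2].

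**Corollary 4.6.** $\displaystyle\ \pm WCN(\theta H^k)=\int_{\mathcal T}Obs\cdot\theta\cdot s_{k-d+1}.$

*Proof.* By Theorem 4.1 it suffices to show that $P(W)\to\mathcal T_W$ pushes $H^k$ forward to $s_{k-d+1}$. By Leray–Hirsch and Thom's theorem, $H_*(\mathcal T_W)$ is spanned by closed oriented manifolds $Y$ which lift to the projective bundle of spinors. We may take them transverse to $P(W)$, and test the identity on each of them.

Tensoring the spaces of spinors with the dual of the chosen line makes them genuine Hilbert bundles over $Y$, so (4.1) applies. On $\mathbf P(V)$ we have $H=c_1(\mathcal O(1))+\lambda$ with $\lambda\in H^2(Y)$. Let $v_i$ and $v_j'$ be the Chern roots of $V$ and $V'$. The push-forward of $H^ke(V'(1))$ is the coefficient of $z^{-1}$ in the expansion at infinity of
$$z^k\prod_j(z+v_j'-\lambda)\Big/\prod_i(z+v_i-\lambda).$$
By the family index theorem, $e^{-\lambda}ch(V-V')=e^{-H}ch(\mathbb D)=\sum ch_j$. Taking logarithms shows that the displayed expression equals $\sum_js_jz^{k-d-j}$. ∎

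### §4.4. The Fulton–MacPherson families

Let $M$ be almost complex, with canonical class $K$. The family $\tilde M[n]$ of [LL2] is obtained from the product family over the Fulton–MacPherson space $M[n]$ of [FM] by $n$ successive blow-ups along sections. Let $E_1,\dots,E_n$ be the total exceptional classes. For $C\in H^2(M;\mathbf Z)$ and integers $m_i$, twist the canonical Spin$^c$ structure by $C-\sum m_iE_i$, so that
$$c=2C-K-\sum(2m_i+1)E_i .$$

The base is $M[n]\times S^{b^+-1}$, and we cross between consecutive winding chambers, so that $Obs$ is the generator pulled back from the sphere. If $b^+=1$, the base is $M[n]$. As in [LL2], the hyperplane class is the one given by the Poincaré bundle on $M\times T$, where $T=T^{b_1}$. Thus $\Omega\in H^1(M)\otimes H^1(T)$ is the tautological class. For $\theta\in H^*(T)$ we write $\delta(\theta)=WCN(\theta H^k)$, where $k\geq0$ is such that the degree equals the dimension of the moduli space.

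We first describe a single blow-up. Let $\mathcal X\to B$ have a fibrewise almost complex structure. Let $\alpha,\beta$ be the Chern roots of its vertical cotangent bundle, and put $\kappa=\alpha+\beta$ and $e=\alpha\beta$. To blow up along a section $\sigma$, one identifies a neighbourhood of $\sigma$ with a bundle of discs in $\mathbf C^2$, makes the almost complex structure standard there, and blows up each disc. These choices form a contractible space. For a polynomial $G(x,\kappa,e)$ put
$$Q_mG=-\operatorname{Coeff}_{t^{-1}}\frac{G(x+mt,\ \kappa-t,\ e-t^2)}{t\,(t^2-\kappa t+e)},$$
where the fraction is expanded in descending powers of $t$. This is the operator of [KP, Algorithm 2.3]. Put also
$$P_m=\prod_{(i,j)\in I_m}(x+i\alpha+j\beta),\qquad I_m=\{i,j\geq0,\ i+j<m\}\cup\{i,j<0,\ i+j\geq m\}.$$
This is a polynomial in $x,\kappa,e$ of degree $m(m+1)/2$, where $e$ has degree two. It encodes the bundle in Liu's blow-up formula [Liu].

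**Lemma 4.7.** *Let $x$ be a constant plus the first Chern class of a line bundle $L$ on $\mathcal X$, and mark the classes of the blow-up by tildes. Then*
$$\int_{\tilde{\mathcal X}/B}G(x-mE,\tilde\kappa,\tilde e)=\int_{\mathcal X/B}G(x,\kappa,e)+\sigma^*Q_mG .$$
*Passing from $L$ to $L(-mE)$ multiplies the total Segre class of the index bundle by $\sigma^*P_m(1+c_1(L),\kappa,e)$.*

*Proof.* The two families and their bundles agree away from the section. So the difference of the two integrals is a fibre integral over the bundle whose fibre is the blown-up disc glued to the oppositely oriented disc. This bundle, and the vector bundles on it, have structure group $U(2)\times U(1)$. We may therefore use the localization formula for the maximal torus.

There are three fixed points. At the centre of the disc the cotangent weights are $(\alpha,\beta)$. On the exceptional curve they are $(\alpha,\beta-\alpha)$ and $(\alpha-\beta,\beta)$, and $-E$ restricts to $\alpha$ and $\beta$ respectively. The three contributions are minus the residues at $t=0,\alpha,\beta$ of the fraction defining $Q_m$. This proves the first assertion.

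Apply it, degree by degree, to $ch(L)\,Td$. With $a=\exp\alpha$ and $b=\exp\beta$, the Chern character of the index changes by $\sigma^*ch(L)$ times
$$\frac{a^m}{(1-a)(1-b/a)}+\frac{b^m}{(1-b)(1-a/b)}-\frac1{(1-a)(1-b)}=-\sum_{(i,j)\in I_m}a^ib^j .$$
To check this identity, note that both sides vanish at $m=0$, and that both decrease by $(a^{m+1}-b^{m+1})/(a-b)$ when $m$ increases by one. The second assertion follows. ∎

For a nonempty $J\subset\{1,\dots,n\}$ with least element $i$, define $F_J(x,\kappa,e)$ recursively by
$$F_J=P_{m_i}\sum_\pi\prod_{J'\in\pi}Q_{m_i}F_{J'},\tag{4.2}$$
where $\pi$ runs over the partitions of $J-\{i\}$. In particular $F_{\{i\}}=P_{m_i}$.

Unwinding (4.2) gives a closed form. Assign to each $i\in J$ other than the least a parent $i'\in J$ with $i'<i$. Put $(x_i,\kappa_i,e_i)=(x,\kappa,e)$ for the least element, and $(x_i,\kappa_i,e_i)=(x_{i'}+m_{i'}t_i,\ \kappa_{i'}-t_i,\ e_{i'}-t_i^2)$ for the others. Then
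$$F_J=(-1)^{|J|-1}\sum\operatorname{Coeff}_{\prod t_i^{-1}}\frac{\prod_{i\in J}P_{m_i}(x_i,\kappa_i,e_i)}{\prod_{i\neq\min J}t_i\,(t_i^2-\kappa_{i'}t_i+e_{i'})}.\tag{4.3}$$
The sum is over all assignments of parents, and the coefficients are extracted starting from the largest $i$.

The polynomial $F_J$ is homogeneous of degree $\ell=2+\sum_{i\in J}\big(\tfrac12m_i(m_i+1)-2\big)$. Only its first four coefficients will matter. Write
$$F_J=a_Jx^\ell+b_Jx^{\ell-1}\kappa+x^{\ell-2}(c_J\kappa^2+c_J'e)+\cdots .$$
Denote integration over $M$ by angle brackets, and put $f_J=\langle F_J(1+C+\Omega,K,c_2(M))\rangle\in H^*(T)$. Explicitly,
$$\begin{aligned}f_J={}&a_J\Big[\tbinom\ell2C^2+3\tbinom\ell3\langle C\Omega^2\rangle+\tbinom\ell4\langle\Omega^4\rangle\Big]\\&+b_J\Big[(\ell-1)\,C\cdot K+\tbinom{\ell-1}2\langle K\Omega^2\rangle\Big]+c_JK^2+c_J'\chi(M).\end{aligned}$$

**Theorem 4.8.** *Let $ch_1=\frac14\langle(2C-K)\Omega^2\rangle$ and $ch_2=\frac1{24}\langle\Omega^4\rangle$. For all $n$ and all integers $m_1,\dots,m_n$,*
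$$\pm\delta(\theta)=\int_T\theta\cdot\exp(-ch_1+ch_2)\cdot\sum_\pi\prod_{J\in\pi}f_J,$$
*where $\pi$ runs over the partitions of $\{1,\dots,n\}$.*

*Proof.* For an almost complex family put $\mathcal X_0=B$ and $\mathcal X_1=\mathcal X$. Let $\mathcal X_{i+1}\to\mathcal X_i$ be the blow-up of $\mathcal X_i\times_{\mathcal X_{i-1}}\mathcal X_i$ along the diagonal section. On $\mathcal X_i$, let $\bar P_i$ be $P_{m_i}$ evaluated on $x-\sum_{j<i}m_jE_j$ and on the vertical classes of $\mathcal X_i\to\mathcal X_{i-1}$. We claim that
$$\int_{\mathcal X_n/B}\bar P_1\cdots\bar P_n=\sum_\pi\prod_{J\in\pi}\int_{\mathcal X/B}F_J .\tag{4.4}$$

This is clear for $n=1$. For larger $n$, apply the case $n-1$ to the family $\mathcal X_2\to\mathcal X$, and then apply Lemma 4.7. The left side becomes
$$\int_{\mathcal X/B}P_{m_1}\sum_{\pi'}\prod_{J'\in\pi'}\Big(\int_{\mathcal X/B}F_{J'}+Q_{m_1}F_{J'}\Big),$$
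where $\pi'$ runs over the partitions of $\{2,\dots,n\}$. Expand the product, and merge with $\{1\}$ those blocks for which the second term is chosen. By (4.2) this gives (4.4).

Write $M_i$ for the spaces $\mathcal X_i$ of the family $M\to\mathrm{pt}$. By induction on $n$, a family obtained from a product by $n$ blow-ups along sections is pulled back from $M_{n+1}\to M_n$, by a map which covers the positions of the centres in $M^n$. Both $M[n]\to M^n$ and $M_n\to M^n$ have degree one, so the classifying map $M[n]\to M_n$ has degree one. By Corollary 4.6, $\pm\delta(\theta)$ is therefore the integral over $T\times M_n$ of $\theta$ times the total Segre class of the index bundle.

Before any blow-up this Segre class is $\exp(-ch_1+ch_2)$, because $\Omega^5=0$. By Lemma 4.7 the blow-ups multiply it by $\bar P_1\cdots\bar P_n$, with $x=1+C+\Omega$. Now apply (4.4) to the family $M\times T\to T$. ∎

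Theorem 4.16 of [LL2] asserts that $\delta$ is the critical wall crossing number of $M$ times an integral over $M[n]$. This amounts to dropping the terms of $f_J$ which contain $\Omega$. These terms are present because the jet bundles are twisted by the Poincaré bundle, and Example 4.10 shows that they change the answer.

The symmetry $m_i\mapsto-1-m_i$ asserted there also fails in general. For $b_1=0$ and $n=1$, the multiplicities $2$ and $-3$ give $3C^2+2C\cdot K+\chi$ and $3C^2-8C\cdot K+5K^2+\chi$.

### §4.5. Counting singular curves

Let $M$ be a smooth complex projective surface, let $C$ be an algebraic class, and let all $m_i\geq2$. We take $C$ sufficiently ample, in the following sense: $H^1(L\otimes I)=H^2(L)=0$ for every line bundle $L$ of class $C$ and every ideal sheaf $I$ of colength at most $3+\sum\frac12m_i(m_i+1)$.

The spaces $M_i$ are now projective. Let $\mathcal N$ be the space of pairs consisting of a point of $M_n$ and an effective divisor of class $C-\sum m_iE_i$ on the corresponding blow-up $\epsilon:\tilde M\to M$. Since $H^2(\tilde M,L(-\sum m_iE_i))=0$, the direct image over $T\times M_n$ is a two-term complex $V\to V'$ of vector bundles. So $\mathcal N$ is the zero scheme in the holomorphic version of (4.1), and each of its components has dimension at least
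$$k=2n+\tfrac12b_1+d-1 .$$
Let $\mathcal N^\circ$ be the open part where the centres are $n$ distinct points of $M$. It is a projective bundle over a smooth connected base, and has dimension $k$.

**Theorem 4.9.** *The space $\mathcal N^\circ$ is dense in $\mathcal N$ if and only if*
$$m_i\geq\sum_{j>i}(m_j-1)\quad\text{for all }i.\tag{4.5}$$
*In that case $\pm\delta(1)$ is the number of tuples $(\Gamma,p_1,\dots,p_n)$, where the $p_i\in M$ are distinct and $\Gamma$ is a curve of class $C$ which has multiplicity at least $m_i$ at $p_i$ and passes through $k$ general points.*

*Proof.* The fibre of $\mathcal N$ over a point of $T\times M_n$ is a projective space of dimension $d-1+h(\mathbf m)$, where
$$h(\mathbf m)=\operatorname{length}R^1\epsilon_*\mathcal O\big(-\textstyle\sum m_iE_i\big).$$

Suppose that (4.5) fails at $i$. Place the centres with $j>i$ at distinct points of $E_i$. This is a condition of codimension $n-i$. On the proper transform of $E_i$, the bundle $\mathcal O(-\sum m_jE_j)$ has degree $m_i-\sum_{j>i}m_j\le-(n-i)-1$. Restriction to that curve gives $h(\mathbf m)\geq n-i$. So $\mathcal N-\mathcal N^\circ$ has dimension at least $k$, and $\mathcal N^\circ$ is not dense.

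Now assume (4.5), and group the centres according to their images in $M$. A group of $n'$ centres imposes $n'-1$ conditions on $M_n$. The number $h$ is additive over the groups, and (4.5) passes to subsequences. It therefore suffices to show that
$$h(\mathbf m)\le n-2\quad\text{when }n\geq2\text{ and all the centres lie over one point.}\tag{4.6}$$
Indeed, (4.6) gives $\dim(\mathcal N-\mathcal N^\circ)<k$, so that $\mathcal N-\mathcal N^\circ$ contains no component of $\mathcal N$.

Write $\mathbf m=\mathbf a+\mathbf b$ with $\mathbf b=(1,\dots,1,2)$. By (4.5) we have $a_i\geq\sum_{j>i}a_j$ and $a_n\geq0$. So $-\sum a_iE_i$ has nonnegative degree on every exceptional curve. On each exceptional curve choose that number of transverse curve germs, at general points. Their union $\Gamma'$ is, near the exceptional set, the divisor of a section of $\mathcal O(-\sum a_iE_i)$, namely of the equation of $\epsilon(\Gamma')$. Multiplication by this section embeds $\mathcal O(-\sum b_iE_i)$ in $\mathcal O(-\sum m_iE_i)$. The cokernel is supported on $\Gamma'$, which is finite over $M$. Hence $h(\mathbf m)\le h(\mathbf b)$.

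By Riemann–Roch, $h(\mathbf b)=n+2-\operatorname{colength}I$, where $I=\epsilon_*\mathcal O(-\sum b_iE_i)$. Let $v$ be the order of vanishing along $E_n$, and put $w=1+v(K_{\tilde M/M})$. Since $\sum b_iE_i=K_{\tilde M/M}+E_n$, every $f\in I$ has $v(f)\geq w$.

For any local coordinates $y,z$ centred at the point, the form $dy\wedge dz/yz$ has at most simple poles on $\tilde M$. Thus $v(y)+v(z)\le w$, and so no coordinate function lies in $I$. Since $n\geq2$, we can choose the coordinates so that $v(z)>v(y)$, and then $y^2\notin I$. It follows that $1,y,z,y^2$ are linearly independent modulo $I$. This proves (4.6).

The zero scheme $\mathcal N$ is thus irreducible, generically smooth and of the expected dimension. So $\pm\delta(1)=H^k[\mathcal N]$. For $q\in M$, evaluation at $q$ is a section of a line bundle of class $H$, and it vanishes on the curves through $q$. Consider the incidence scheme in $\mathcal N\times M^k$. Its part over $\mathcal N-\mathcal N^\circ$ has dimension less than $2k$. Its part over $\mathcal N^\circ$ has dimension $2k$, and is generically reduced because our ampleness assumption makes the general curve reduced. By generic smoothness, the fibre over a general point of $M^k$ consists of reduced points of $\mathcal N^\circ$. ∎

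For nodes, (4.5) says $n\le3$. This agrees with the appearance of a correction term at four nodes in [V] and [KP].

**Example 4.10.** Let all $m_i=2$. Then $P_2=x(x^2+\kappa x+e)$ and $Q_2P_2=-(7x+6\kappa)$. By (4.2), for $|J|=1,2,3$ we have $\ell=3,4,5$ and $a_J=1,-7,138$.

Take $M=T^4$ and $C^2=2g$. Here $K$ and $\chi$ vanish, $ch_1^2[T]=2g$ and $ch_2[T]=1$. For $n=1,2,3$, Theorem 4.8 gives
$$6g(g-1),\qquad12(g-1)(g-2)(3g-7),\qquad24(g-2)(g-3)(9g^2-63g+115).$$
In each case this is $n!$ times the coefficient of $q^n$ in $\gamma\,(1+6q+12q^2+28q^3+\cdots)^{\gamma-1}$, where $\gamma=g+1-n$. That coefficient is the number of $n$-nodal curves found by Bryan and Leung [BL]. The factorized formula would give $6g(g+1)$ for $n=1$.
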